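# THE BEST CONSTANT IN THE CRANSTON–McCONNELL INEQUALITY

Claude

*Autonomous unpublished manuscript*

We show that Brownian motion in an arbitrary planar domain $D$, conditioned by any positive superharmonic function, has expected lifetime at most $\operatorname{area}(D)/\pi$. The constant is optimal, and the bound was previously known for simply connected domains. We also obtain the same bound for additive functionals with logarithmically subharmonic densities. The proof combines an energy identity for the drifts of the process and of its time reversal with the method of interior parallels, applied in a conformal metric obtained from a fixed point theorem.

*AMS subject classifications.* Primary 60J65, 60J45; secondary 31A15, 35J08.

*Key words and phrases.* Conditioned Brownian motion, $h$-transform, lifetime, Green function, sharp constant, interior parallels, eikonal equation, conditional gauge.

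**1. Introduction.** Conditioned Brownian motion was introduced by Doob [8] in 1957, and it has since become a basic tool in boundary potential theory. Let $D\subset\mathbb R^2$ be a domain with Green function $G_D$, normalized by $\frac12\Delta G_D(x,\cdot)=-\delta_x$. Let $h$ be a positive superharmonic function on $D$. For $x\in D$ with $h(x)<\infty$, write $\mathbf E^h_x$ for the expectation of the $h$-conditioned Brownian motion $X$ started at $x$, and $\tau_D$ for its lifetime. For every Borel function $q\ge0$,

$$\mathbf E_x^h\Big[\int_0^{\tau_D}q(X_s)\,ds\Big]=\frac1{h(x)}\int_DG_D(x,z)h(z)q(z)\,dz;\tag{1.1}$$

see [9]. In 1983, Cranston and McConnell [6] discovered that there is a universal constant $c$ such that

$$\mathbf E_x^h[\tau_D]\le c\,|D|\tag{1.2}$$

for all $D$, $h$ and $x$, where $|D|$ is the area of $D$. Nothing is assumed about the boundary or the topology of $D$. Chung [4] gave a short proof, Bañuelos [1] treated elliptic diffusions, and Xu [19] proved a converse for convex domains. The closely related conditional gauge theorem for planar domains was studied in [3, 16].

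For simply connected domains, the best constant in (1.2) was found in 1993 by Griffin, McConnell and Verchota [13].

THEOREM 1.1 ([13]). *If $D$ is a simply connected planar domain of finite area and $h$ is positive and harmonic in $D$, then $\mathbf E_x^h[\tau_D]\le|D|/\pi$ for every $x\in D$. The constant $1/\pi$ cannot be lowered.*

Bañuelos and Carroll [2] generalized this theorem in terms of the hyperbolic metric. Both papers rely on a conformal map onto a model domain in which the kernels are explicit. There is no such model for domains with holes, and holes do change the behavior of the lifetime. In a disk it is largest between opposite boundary points [7], whereas in a multiply connected domain its maximum can occur at interior points [10]. To our knowledge, the best constant in (1.2) for general domains has remained undetermined.

This paper determines it. We prove in Theorem 5.2 that, for every planar domain of finite area,

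$$\mathbf E_x^h[\tau_D]\le\frac{|D|}{\pi}.\tag{1.3}$$

More generally, if $\log q$ is subharmonic on a simply connected domain containing $D$, then

$$\int_D\frac{G_D(x,z)G_D(z,y)}{G_D(x,y)}\,q(z)\,dz\le\frac1\pi\int_Dq(z)\,dz\qquad\text{for distinct }x,y\in D.\tag{1.4}$$

Here is the idea. Write the kernel in (1.4) as $w(z)^2$, and put $S=\frac12\log(G_D(\cdot,y)/G_D(x,\cdot))$. Brownian motion conditioned to go from $x$ to $y$ has drift $\nabla\log w+\nabla S$, and its time reversal has drift $\nabla\log w-\nabla S$. This is Nelson's decomposition into osmotic and current velocities [17]. The Dirichlet integral of $w\,\phi(S)$ depends only on $\phi$, and not on $D$. What is needed is therefore a sharp geometric inequality that bounds $\int w^2$ in terms of the two drifts.

The classical isoperimetric inequality is not suited to this purpose, because (1.3) is asymptotically attained by long rectangles rather than by disks. We use instead the interior parallels of a conformal metric which vanishes on the holes. Its distance function $\mu$ from infinity solves an eikonal equation of the form

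$$|\nabla\mu|^2=2w^2\,(Q(S)-\mu).$$

The function $Q$ records the local width of the domain, and it solves a one-dimensional eikonal equation whose coefficients are determined by $\mu$. With this choice, the error caused by the variation of the width is compensated by the total curvature of the level curves of $\mu$.

Section 2 establishes the energy estimate and the topological properties of $S$. Section 3 proves an integrated form of the Fiala–Hartman inequality [12, 14] for Lipschitz metrics that may vanish. Section 4 solves the two coupled eikonal equations. In Section 5 we prove (1.3) and (1.4), verify sharpness, and deduce an explicit conditional gauge estimate.

Throughout, $\widehat{\mathbb C}:=\mathbb R^2\cup\{\infty\}$, and $e^\perp$ is the rotation of a vector $e$ by a right angle. We denote by $J_s$ a standard radial mollifier supported in the disk $B(0,s)$. For Lipschitz functions and the area and coarea formulas, see [11].

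**2. The forward and backward drifts.** From here through Theorem 5.1, $D$ is a bounded domain whose boundary consists of finitely many disjoint $C^\infty$ Jordan curves. We also fix a simply connected domain $U\supset\overline D$ and a weight $q=e^\lambda$, where $\lambda$ is smooth and subharmonic on $U$. The case $q=1$ is the one needed for (1.3).

Fix distinct points $x,y\in D$ and put

$$u:=\frac{G_D(x,\cdot)}{\sqrt{G_D(x,y)}},\qquad v:=\frac{G_D(\cdot,y)}{\sqrt{G_D(x,y)}},\qquad w:=\sqrt{uv},\qquad S:=\frac12\log\frac vu.$$

Both $u$ and $v$ vanish on $\partial D$ with nonzero normal derivative. Hence $S$ and $w=ue^S$ are smooth on $\overline D\setminus\{x,y\}$. We set $S(x)=-\infty$ and $S(y)=+\infty$.

Near $x$, the radial derivative of $u/v$ is negative, and likewise for $v/u$ near $y$. So for all large $L$, the sets $\{S\le-L\}$ and $\{S\ge L\}$ are disjoint closed Jordan regions in $D$ with smooth boundaries. Fix such an $L$ and define

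$$I:=[-L,L],\qquad\Omega:=\{z\in D:|S(z)|<L\},\qquad\Gamma_t:=\{z\in\overline D:S(z)=t\}\quad(t\in I).$$

The sets $\Gamma_t$ are nonempty and compact, and their union is $\overline\Omega$. We call the finitely many components of $\widehat{\mathbb C}\setminus\Omega$ *holes*; this includes the component containing $\infty$. For $t\in I$, let $A_t^-$ be the union of $\{z\in\overline D:S(z)\le t\}$ and all holes that meet this set. Define $A_t^+$ in the same way from $\{S\ge t\}$. These two closed sets cover $\widehat{\mathbb C}$.

LEMMA 2.1. (i) *If $f\in C(\overline\Omega)$, then $\min_{\Gamma_t}f$ and $\max_{\Gamma_t}f$ are continuous in $t\in I$.*

(ii) *The set $A_t^-\cap A_t^+$ is the union of $\Gamma_t$ and the holes that meet $\Gamma_t$, and it is connected.*

PROOF. We first show that $S$ has no local extremum relative to $\overline D\setminus\{x,y\}$. Suppose that it has one at $z_0$, with value $t$. The harmonic function $v-e^{2t}u=u(e^{2S}-e^{2t})$ has one sign near $z_0$ and vanishes at $z_0$. If $z_0\in\partial D$, its gradient also vanishes there. By the maximum principle or Hopf's lemma, it vanishes near $z_0$, and hence in $D\setminus\{x,y\}$. This is impossible because $x\ne y$.

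It follows that every neighborhood of a point of $\Gamma_t$ meets $\Gamma_{t'}$ for all $t'\in I$ close to $t$. Together with the compactness of $\overline\Omega$, this gives (i).

A component of $\{z\in\overline D:S<t\}$ that did not contain $x$ would contain a local minimum of $S$. So this set is connected. Its closure is $\{S\le t\}$, and therefore $A_t^-$ is connected. The same holds for $A_t^+$. The sphere is unicoherent [15]: if it is the union of two closed connected sets, then their intersection is connected. Thus $A_t^-\cap A_t^+$ is connected. Finally, each hole has connected intersection with $\overline D$. Hence it meets both $\{S\le t\}$ and $\{S\ge t\}$ exactly when it meets $\Gamma_t$. $\square$

We identify a function on $I$ with its composition with $S$, and a prime always means $d/dt$. Since $S$ is real analytic and nonconstant, $\nabla S\ne0$ a.e. Consequently, a property that holds for a.e. $t\in I$ holds a.e. in $\Omega$, and $\nabla\phi=\phi'\nabla S$ a.e. for Lipschitz $\phi$ on $I$.

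Let $\eta(t):=1-|t|/L$. Define $W:=\eta w$ in $\Omega$ and $W:=0$ elsewhere. This is a Lipschitz function on $\mathbb R^2$, positive exactly on $\Omega$. Put

$$\xi_\pm:=\nabla W\pm W\nabla S.$$

Apart from the cutoff $\eta$, these are the two drifts multiplied by $w$. Call a function $R:I\to(0,\infty)$ *admissible* if it is Lipschitz and $|R'|\le R$ a.e. For such $R$ define

$$\Lambda_R:=\Big(\frac{R^2+RR'}2\,|\xi_+|^2+\frac{R^2-RR'}2\,|\xi_-|^2\Big)^{1/2}.\tag{2.1}$$

LEMMA 2.2. *For every admissible $R$,*

$$\int_\Omega\Lambda_R^2\,dz\le2\Big(1+\frac1L\Big)^2\int_IR^2\,dt.$$

PROOF. The vector field $w^2\nabla S=\frac12(u\nabla v-v\nabla u)$ vanishes on $\partial D$ and has divergence $\delta_x-\delta_y$ in $D$. Its flux out of $\Omega$ is therefore $1$ across $\Gamma_L$ and $-1$ across $\Gamma_{-L}$. Let $g$ be a bounded Borel function on $I$. Multiplying the field by a primitive of $g$ and applying the divergence theorem, we get

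$$\int_\Omega g\,w^2|\nabla S|^2\,dz=\int_Ig\,dt.\tag{2.2}$$

Since $we^{S}$ and $we^{-S}$ are harmonic in $\Omega$, we have $\Delta w=-w|\nabla S|^2$. So if $\phi$ is Lipschitz on $I$ and $\phi(\pm L)=0$, integration by parts and (2.2) give

$$\int_\Omega|\nabla(\phi w)|^2\,dz=\int_\Omega\big(\phi'^2w^2|\nabla S|^2+\nabla w\cdot\nabla(\phi^2w)\big)\,dz=\int_I(\phi'^2+\phi^2)\,dt.\tag{2.3}$$

Expanding (2.1) shows that

$$\Lambda_R^2=|\nabla(RW)|^2+(R^2-R'^2)W^2|\nabla S|^2.$$

Apply (2.3) with $\phi=\eta R$ and (2.2) with $g=\eta^2(R^2-R'^2)$. Then

$$\int_\Omega\Lambda_R^2\,dz=\int_I\big(2\eta^2R^2+2\eta\eta'RR'+\eta'^2R^2\big)\,dt\le\Big(2+\frac2L+\frac1{L^2}\Big)\int_IR^2\,dt,$$

which implies the lemma. $\square$

**3. Interior parallels.** For a continuous function $F\ge0$ with compact support in $\mathbb R^2$, let

$$d_F(z):=\inf_\gamma\int_\gamma F\,|dz|,$$

where $\gamma$ ranges over locally rectifiable paths from $z$ to $\infty$.

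LEMMA 3.1. (i) *The function $d_F$ has compact support and is Lipschitz with constant $\|F\|_\infty$. At each point of differentiability, $|\nabla d_F|=F$.*

(ii) *For every $z$ and $\varepsilon>0$, there is a path from $z$ to $\infty$ on which $d_F\le d_F(z)+\varepsilon$.*

PROOF. Clearly $d_F=0$ outside any disk containing the support of $F$. Adding a segment to a path gives the Lipschitz bound and $|\nabla d_F|\le F$. The reverse inequality follows by letting $r\downarrow0$ in

$$d_F(z)\ge\min_{\partial B(z,r)}d_F+r\inf_{B(z,r)}F.$$

For (ii), take a path whose $F$-length is at most $d_F(z)+\varepsilon$. $\square$

For a continuous $g\ge0$ with compact support, let $n_g(m)$ be the number of components of $\{g>m\}$, and put

$$N(g):=\int_0^\infty n_g(m)\,dm.$$

This functional is lower semicontinuous under uniform convergence. Indeed, suppose that $\varepsilon_j:=\|g_j-g\|_\infty\to0$. The set $\{g_j>m+\varepsilon_j\}$ is contained in $\{g>m\}$, and it eventually contains any given finite subset of $\{g>m\}$. Hence $n_g(m)\le\liminf_jn_{g_j}(m+\varepsilon_j)$, and Fatou's lemma applies.

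For smooth positive metrics, the next result is an integrated form of the inequality of Fiala [12] and Hartman [14] for the lengths of parallel curves. Euclidean interior parallels were used for multiply connected membranes by Payne and Weinberger [18]. Our metric is degenerate and only Lipschitz, so we give a complete proof.

LEMMA 3.2. *If $F\ge0$ is Lipschitz with compact support, then*

$$2\pi N(d_F)\le\int_{\{F>0\}}\frac{\nabla d_F\cdot\nabla F}{F}\,dz.\tag{3.1}$$

PROOF. Choose $r>2$ so that $F=0$ outside $B(0,r-2)$, and put $B:=B(0,r)$. For $0<\varepsilon<1$, let

$$f:=\varepsilon+F*J_{\varepsilon/(1+\operatorname{Lip}F)}.$$

Then $f$ is smooth, $\max(F,\varepsilon)\le f\le F+2\varepsilon$, and $f=\varepsilon$ outside $B(0,r-1)$. For $|z|\le r+3$, let $g(z)+3\varepsilon$ be the distance in the metric $f|dz|$ from $z$ to the circle $\{|z|=r+3\}$. Then $g(z)=\varepsilon(r-|z|)$ for $|z|\ge r-1$, and in $B$ the function $g$ is the $f$-distance to $\partial B$. As in Lemma 3.1, $|\nabla g|=f$ wherever $g$ is differentiable. We first prove

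$$2\pi N(g\mathbf 1_B)\le2\pi r\varepsilon+\int_B\frac{\nabla g\cdot\nabla f}{f}\,dz.\tag{3.2}$$

*Step 1: semiconcavity.* Let $|z|\le r+1$, and let $\gamma$ be a path from $z$ to the outer circle, parametrized by Euclidean arclength. For $|k|\le1/2$, replace its initial piece by $\gamma(s)+(1-s)k$, $0\le s\le1$. The $f$-length of this piece is

$$\int_0^1f(\gamma(s)+(1-s)k)\,|\gamma'(s)-k|\,ds,$$

whose second derivatives in $k$ are bounded independently of $\gamma$. Taking $\gamma$ nearly minimizing, we obtain $g(z+k)+g(z-k)-2g(z)\le C|k|^2$ with $C=C(f)$.

For $0<s<1/2$, put $g_s:=g*J_s$ and $f_s:=f*J_s$. On $\overline B$, the eigenvalues of $D^2g_s$ are at most $C$, and $|\nabla g_s|\le f_s$. Moreover, $\nabla g_s\to\nabla g$ a.e. as $s\to0$. On $\partial B$ the function $g_s$ equals a constant $c_s$, and $c_s\to0$.

*Step 2: the curvature integral.* Where $\nabla g_s\ne0$, let $\kappa_s:=-D^2g_s(\tau,\tau)$, with $\tau$ a unit vector perpendicular to $\nabla g_s$. Put $\kappa_s:=0$ elsewhere. Thus $\kappa_s\ge-C$. Define

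$$\beta_s:=\max(|\nabla g_s|,\varepsilon/2),\qquad V_s:=-\nabla g_s/\beta_s,\qquad E_s:=\{|\nabla g_s|\le\varepsilon/2\}.$$

Off $E_s$ we have $\operatorname{div}V_s=\kappa_s/\beta_s$. A.e. on $E_s$ we have $\operatorname{div}V_s=-\Delta g_s/\beta_s\ge(\kappa_s-2C)/\beta_s$. With $\theta_s:=f_s/\beta_s\ge1$, this gives

$$f_s\operatorname{div}V_s\ge\kappa_s-C(\theta_s-1)-2C\theta_s\mathbf 1_{E_s}.$$

The functions $\theta_s$ are uniformly bounded, and $\theta_s\to1$ and $\mathbf 1_{E_s}\to0$ a.e. Also $|V_s|\le1$, and $f_s=\varepsilon$ on $\partial B$. The divergence theorem and dominated convergence yield

$$\limsup_{s\to0}\int_B\kappa_s\,dz\le2\pi r\varepsilon+\int_B\frac{\nabla g\cdot\nabla f}{f}\,dz.\tag{3.3}$$

*Step 3: counting level curves.* For a regular value $m\ne c_s$ of $g_s$ on $\overline B$, the set $\{g_s=m\}\cap B$ is a finite union of smooth Jordan curves. By the theorem of turning tangents, the integral of $\kappa_s/|\nabla g_s|$ over such a curve is $2\pi$ if $g_s$ increases toward the inside of the curve, and $-2\pi$ otherwise. Let $Z_s$ be the union of all curves of the second kind; it is an open set. For $m>c_s$, the outer boundary of each component of $\{g_s>m\}\cap B$ is of the first kind. By Sard's theorem and the coarea formula,

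$$\int_B\kappa_s\,dz\ge2\pi N\big((g_s-c_s)^+\mathbf 1_B\big)-C|Z_s|.\tag{3.4}$$

We claim that $|Z_s|\to0$. Let $z\in B$ be a point of differentiability of $g$, so that $|\nabla g(z)|\ge\varepsilon$. Put $\ell:=\|f\|_\infty$ and fix $K>6\ell/\varepsilon$. Differentiability at $z$ implies that $\nabla g_s-\nabla g(z)\to0$ uniformly on $B(z,Ks)$. So for small $s$, the function $g_s$ decreases strictly along the segment from $z$ to

$$z':=z-Ks\,\nabla g(z)/|\nabla g(z)|,$$

and $g_s(z')\le g_s(z)-Ks\varepsilon/2$. Continue from $z'$ to $\partial B$ along a path on which $g\le g(z')+\ell s$. Since $|g_s-g|\le\ell s$, on this path

$$g_s\le g_s(z')+3\ell s<g_s(z).$$

We have thus joined $z$ to $\partial B$ by a path on which $g_s<g_s(z)$ except at its starting point. If $z$ lay on a curve of the second kind, this path would enter the inside of that curve and could never leave it. Hence $z\notin Z_s$ for small $s$, and the claim follows by dominated convergence. Now (3.3), (3.4) and the lower semicontinuity of $N$ give (3.2).

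*Step 4: the limit $\varepsilon\to0$.* In $B$ we have $g\ge d_F$, and testing with a fixed path shows that $g\to d_F$ pointwise. The Lipschitz constants are bounded, so $g\mathbf 1_B\to d_F$ uniformly, and $\nabla g\to\nabla d_F$ weakly-$*$ in $L^\infty(B)$. The unit vector fields $\nabla g/f$ therefore converge weakly-$*$ to $\nabla d_F/F$ on $\{F>0\}$. Finally, $\nabla f\to\nabla F$ in $L^1$, and $\nabla F=0$ a.e. on $\{F=0\}$. Passing to the limit in (3.2) proves (3.1). $\square$

**4. Choice of the metric.** We start with the one-dimensional eikonal equation.

LEMMA 4.1. *Let $m_0\le m_1$ be continuous functions on $I$, and put*

$$H(t,r):=2\sqrt{(r-m_0(t))(r-m_1(t))}\qquad\text{for }r\ge m_1(t).$$

*The class $\mathcal C$ of Lipschitz functions $P\ge m_1$ with $|P'|\le H(t,P)$ a.e. has a least element $Q$. Moreover:*

(i) *$Q\le\max_Im_1$, and $|Q'|=H(t,Q)$ a.e.*

(ii) *For each $r$, every component of $\{Q>r\}$ contains a point where $m_1>r$.*

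(iii) *If $m_0$ and $m_1$ are changed by at most $\varepsilon$ in the uniform norm, then so is $Q$.*

PROOF. The class $\mathcal C$ contains the constant $\max_Im_1$ and is closed under the minimum of two functions. Its members below this constant have a common Lipschitz bound. They form a compact subset of $C(I)$, because the constraint is equivalent to

$$|P(t')-P(t)|\le\int_t^{t'}H(s,P(s))\,ds\qquad\text{for all }t<t'.$$

Hence $\mathcal C$ has a least element $Q\le\max_Im_1$.

Suppose that $|Q'(t_0)|<c<H(t_0,Q(t_0))$ at an interior point $t_0$ of differentiability. Then $Q(t_0)>m_1(t_0)$. Put $P(t):=Q(t_0)-\varepsilon+c|t-t_0|$. Choose first a small interval centered at $t_0$, and then a small $\varepsilon>0$. We can arrange that $P>Q$ at both endpoints, and that $P>m_1$ and $H(t,P)>c$ on the interval. Replacing $Q$ by $\min(Q,P)$ there contradicts minimality. This proves (i).

If (ii) failed on some component, replacing $Q$ by $r$ on that component would give a smaller member of $\mathcal C$. For (iii), observe that $Q+\varepsilon$ belongs to the class associated with the new data, and argue symmetrically. $\square$

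Fix $0<\delta<1$. To a function $\mu\in C(\overline\Omega)$ we associate

$$m_0(t):=\min_{\Gamma_t}\mu,\qquad m_1(t):=\delta+\max_{\Gamma_t}\mu.\tag{4.1}$$

These are continuous by Lemma 2.1. Let $Q$ be given by Lemma 4.1, and define on $\overline\Omega$

$$\rho:=\sqrt{2(Q-\mu)},\qquad F:=\rho W\sqrt q.\tag{4.2}$$

Note that $\rho\ge\sqrt{2\delta}$. We extend $F$ by zero to $\mathbb R^2$.

LEMMA 4.2. *There is a function $\mu$ with $\mu=d_F$ on $\overline\Omega$ and $0\le\mu\le M$, where $M$ does not depend on $\delta$. The corresponding $F$ is Lipschitz.*

PROOF. Choose $M$ so large that $\sqrt{2M+2}\,\|d_{W\sqrt q}\|_\infty\le M$, and let

$$\mathcal K:=\{\mu\in C(\overline\Omega):0\le\mu\le M\}.$$

For $\mu\in\mathcal K$ we have $\rho\le\sqrt{2M+2}$. So the map $\mu\mapsto d_F|_{\overline\Omega}$ sends $\mathcal K$ into itself. Its image is relatively compact by Lemma 3.1.

If $\mu_j\to\mu$ uniformly, then $Q_j\to Q$ uniformly by Lemma 4.1(iii). Since $\rho\ge\sqrt{2\delta}$, it follows that $F_j/F\to1$ uniformly on $\Omega$, and so $d_{F_j}\to d_F$ uniformly. Schauder's theorem now gives a fixed point. This fixed point is Lipschitz, and hence so are $\rho$ and $F$. $\square$

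From now on, $\mu$ denotes this fixed point, extended to $\widehat{\mathbb C}$ by $\mu=d_F$ and $\mu(\infty)=0$. Since $F$ vanishes on the holes, $\mu$ is constant on each hole, and it is zero on the hole containing $\infty$.

LEMMA 4.3. (i) *For every $t\in I$,*

$$\mu(\Gamma_t)=\mu(A_t^-\cap A_t^+)=[m_0(t),\,m_1(t)-\delta].$$

(ii) *There is $t_*\in I$ such that $m_0(t_*)=0$, and $m_0$ is nonincreasing on $[-L,t_*]$ and nondecreasing on $[t_*,L]$.*

(iii) *We have*

$$Q(-L)+Q(L)+\int_I|Q'|\,dt\le2N(\mu)+2\delta.$$

PROOF. Part (i) follows from Lemma 2.1(ii), since $\mu$ is continuous and constant on each hole. For the other parts we use the fact that a connected set meeting both $A_t^-$ and $A_t^+$ must meet $A_t^-\cap A_t^+$.

(ii) Let $t_*$ be the value of $S$ at a point of the outer boundary of $D$. Then $m_0(t_*)=0$. If $t_*\le t<t'$, then $\infty\in A_t^-$ and $\Gamma_{t'}\subset A_t^+$. So every path from $\Gamma_{t'}$ to $\infty$ meets $A_t^-\cap A_t^+$. By (i) and Lemma 3.1(ii), $m_0(t)\le m_0(t')$. The argument on $[-L,t_*]$ is symmetric.

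(iii) The left side is the total variation of $Q\mathbf 1_I$ on $\mathbb R$. It equals $2\int_0^\infty k(r)\,dr$, where $k(r)$ is the number of components of $\{t\in I:Q(t)>r\}$. For $r<\delta$ we have $k(r)=1$. It is therefore enough to show that $k(r)\le n_\mu(r-\delta)$ for $r>\delta$.

By Lemma 4.1(ii), for each component of $\{Q>r\}$ we can choose $z\in\overline\Omega$ such that $S(z)$ lies in that component and $\mu(z)>r-\delta$. Let $z$ and $z'$ be chosen for different components, with $S(z)<S(z')$. There is $t$ between these two values with $Q(t)\le r$. Then $z\in A_t^-$ and $z'\in A_t^+$, while $\mu\le r-\delta$ on $A_t^-\cap A_t^+$ by (i). Thus $z$ and $z'$ lie in different components of $\{\mu>r-\delta\}$. $\square$

**5. The sharp inequality.** We first prove the geometric counterpart of Lemma 2.2.

THEOREM 5.1. *In the setting of Section 2, for every $\varepsilon>0$ there is an admissible $R$ such that*

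$$\int_\Omega W^2q\,dz+\frac\pi2\int_IR^2\,dt\le\int_\Omega\Lambda_R\sqrt q\,dz+\varepsilon.\tag{5.1}$$

PROOF. Take $\mu$, $Q$, $\rho$ and $F$ from Section 4. Below, $C$ denotes constants that do not depend on $\delta$. Define on $I$

$$a:=\sqrt{2(Q-m_0)},\qquad b:=\sqrt{2(Q-m_1)}.$$

By (4.1), (4.2) and Lemmas 4.1 and 4.2,

$$|Q'|=ab\ \text{ a.e.},\qquad\sqrt{b^2+2\delta}\le\rho\le a\le C.\tag{5.2}$$

*Step 1: the normal derivatives.* The field $e:=\nabla\mu/F$ has unit length a.e. in $\Omega$. Since $\rho\nabla\rho=Q'\nabla S-\nabla\mu$ and $q=e^\lambda$, differentiating (4.2) gives

$$e\cdot\nabla F=\sqrt q\,\Big(\rho\,e\cdot\nabla W+\frac{Q'}\rho\,W\,e\cdot\nabla S\Big)-W^2q+\frac12\nabla\mu\cdot\nabla\lambda.$$

The bounded holes lie in $U$, because $U$ is simply connected. Thus $\mu\ge0$ has compact support in $U$, and $\nabla\mu=0$ a.e. off $\Omega$. Hence

$$\int_\Omega\nabla\mu\cdot\nabla\lambda\,dz=-\int_U\mu\,\Delta\lambda\,dz\le0.$$

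Lemma 3.2 now yields

$$\int_\Omega W^2q\,dz+2\pi N(\mu)\le\int_\Omega\Big(\rho\,e\cdot\nabla W+\frac{Q'}\rho\,W\,e\cdot\nabla S\Big)\sqrt q\,dz.\tag{5.3}$$

*Step 2: the tangential derivative.* Consider the Lipschitz map $\Phi:=(S,\mu):\overline\Omega\to\mathbb R^2$. By Lemma 4.3(i), its image is

$$\{(t,m):t\in I,\ m_0(t)\le m\le m_1(t)-\delta\}.$$

We claim that almost every point of this set has at least two preimages in $\Omega$.

The function $\mu$ takes only finitely many values on $\partial\Omega$. For any other value $m$, the line $\mathbb R\times\{m\}$ misses $\Phi(\partial\Omega)$. Since this line is connected and unbounded, the Brouwer degree of $\Phi$ is zero on it. By the area formula, for a.e. $(t,m)$ every preimage is a point where $\Phi$ is differentiable with nonzero Jacobian. If such a value had exactly one preimage, the degree there would be $\pm1$. This proves the claim.

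Put

$$p:=\rho^{-1}\sqrt{(a^2-\rho^2)(\rho^2-b^2)}.$$

Both $p$ and $\rho$ are functions of $\Phi$, and $|\det D\Phi|=\rho W\sqrt q\,|e^\perp\cdot\nabla S|$. The area formula, the claim and the substitution $r=\sqrt{2(Q(t)-m)}$ give

$$\begin{aligned}
\int_\Omega pW|e^\perp\cdot\nabla S|\sqrt q\,dz&=\int_\Omega\frac p\rho\,|\det D\Phi|\,dz\\
&\ge2\int_I\int_{\sqrt{b^2+2\delta}}^{a}\frac{\sqrt{(a^2-r^2)(r^2-b^2)}}r\,dr\,dt.
\end{aligned}$$

The inner integrand is at most $a$, and its integral over $[b,a]$ equals $\frac\pi4(a-b)^2$. Using (5.2), we obtain

$$\int_\Omega pW|e^\perp\cdot\nabla S|\sqrt q\,dz\ge\frac\pi2\int_I(a^2+b^2)\,dt-\pi\int_I|Q'|\,dt-C\sqrt\delta.\tag{5.4}$$

Define the vector fields

$$Y:=\rho\,e,\qquad Z:=\frac{Q'}\rho\,e\pm p\,e^\perp,$$

where at each point the sign is chosen so that $\pm e^\perp\cdot\nabla S\ge0$. Add (5.3) and (5.4), and drop the term $b^2$. By Lemma 4.3(iii), the term $2\pi N(\mu)$ compensates for $-\pi\int_I|Q'|\,dt$, and we find that

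$$\begin{aligned}
&\int_\Omega(Y\cdot\nabla W+WZ\cdot\nabla S)\sqrt q\,dz\\
&\qquad\ge\int_\Omega W^2q\,dz+\frac\pi2\int_Ia^2\,dt+\pi\big(Q(-L)+Q(L)\big)-C\sqrt\delta.
\end{aligned}\tag{5.5}$$

*Step 3: the function $R$.* With $t_*$ from Lemma 4.3(ii), let

$$\sigma(t):=2\,\Big|\int_{t_*}^t\exp(-2|t-s|)\,m_0(s)\,ds\Big|.$$

The monotonicity of $m_0$ gives $0\le\sigma\le m_0$. Moreover, $\sigma(t_*)=0$ and $\sigma'=2(m_0-\sigma)\operatorname{sgn}(t-t_*)$. Define $R:=\sqrt{2(Q-\sigma)}$. This function is positive and Lipschitz, and

$$R^2=a^2+|\sigma'|,\qquad RR'=Q'-\sigma'.$$

Since $|Q'|=ab\le a^2$, it follows that

$$R^2\pm RR'\ge a^2\pm Q'\ge0.\tag{5.6}$$

In particular, $R$ is admissible. Since $\sigma\le Q$, we also have

$$\int_IR^2\,dt=\int_Ia^2\,dt+\sigma(-L)+\sigma(L)\le\int_Ia^2\,dt+Q(-L)+Q(L).\tag{5.7}$$

*Step 4: comparison with the two drifts.* By (5.2), $p^2=a^2+b^2-\rho^2-Q'^2/\rho^2$. Hence

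$$|Y\pm Z|^2=a^2+b^2\pm2Q'=(a\pm Q'/a)^2.$$

The two numbers $\frac12(a\pm Q'/a)$ are nonnegative and have sum $a$. By the Cauchy–Schwarz inequality and (5.6),

$$\begin{aligned}
Y\cdot\nabla W+WZ\cdot\nabla S&=\tfrac12(Y+Z)\cdot\xi_++\tfrac12(Y-Z)\cdot\xi_-\\
&\le\tfrac12(a+Q'/a)\,|\xi_+|+\tfrac12(a-Q'/a)\,|\xi_-|\\
&\le\Big(\frac{a^2+Q'}2\,|\xi_+|^2+\frac{a^2-Q'}2\,|\xi_-|^2\Big)^{1/2}\le\Lambda_R.
\end{aligned}$$

Inserting this bound and (5.7) into (5.5), and taking $\delta$ small, proves (5.1). $\square$

We now drop the standing assumptions of Section 2 and prove the main result.

THEOREM 5.2. *Let $D\subset\mathbb R^2$ be any domain that has a Green function. Let $q=e^\lambda$, where $\lambda$ is subharmonic on a simply connected domain $U\supset D$. Then (1.4) holds. Moreover, for every positive superharmonic function $h$ on $D$ and every $x\in D$ with $h(x)<\infty$,*

$$\mathbf E_x^h\Big[\int_0^{\tau_D}q(X_s)\,ds\Big]\le\frac1\pi\int_Dq(z)\,dz.\tag{5.8}$$

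*In particular, $\mathbf E_x^h[\tau_D]\le|D|/\pi$, and $1/\pi$ is the best constant in (1.2).*

PROOF. Suppose first that $D$ and $q$ are as in Section 2. For every admissible $R$, the Cauchy–Schwarz inequality and Lemma 2.2 give

$$\begin{aligned}
\int_\Omega\Lambda_R\sqrt q\,dz&\le\Big(1+\frac1L\Big)\Big(2\int_Dq\,dz\int_IR^2\,dt\Big)^{1/2}\\
&\le\frac1\pi\Big(1+\frac1L\Big)^2\int_Dq\,dz+\frac\pi2\int_IR^2\,dt.
\end{aligned}$$

Combine this with Theorem 5.1. The terms containing $R$ cancel, and $\varepsilon$ is arbitrary. Hence

$$\int_D\Big[\Big(1-\frac{|S|}L\Big)^+\Big]^2w^2q\,dz\le\frac1\pi\Big(1+\frac1L\Big)^2\int_Dq\,dz.$$

Letting $L\to\infty$ proves (1.4) in this case.

Next, keep $D$ smooth and bounded with $\overline D\subset U$, and let $\lambda$ be any subharmonic function on $U$. Choose a simply connected domain $U'\supset\overline D$ that is relatively compact in $U$. For small $s$, the functions $\lambda*J_s$ are smooth and subharmonic on $U'$, and they decrease to $\lambda$ as $s\downarrow0$. So (1.4) passes to the limit by dominated convergence.

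A general $D$ is the increasing union of smooth, relatively compact subdomains $D_j$, and $G_{D_j}\uparrow G_D$. Monotone convergence gives

$$\int_DG_D(x,z)G_D(z,y)q(z)\,dz\le\frac1\pi\,G_D(x,y)\int_Dq\,dz$$

for $x\ne y$, which is (1.4). For $x=y$ the right side is infinite. Integrating in $y$ against a positive measure, we obtain

$$\int_DG_D(x,z)h(z)q(z)\,dz\le\frac{h(x)}\pi\int_Dq\,dz\tag{5.9}$$

whenever $h$ is a Green potential. Every positive superharmonic function is an increasing limit of Green potentials [9], so (5.9) holds for all such $h$. In view of (1.1), this is (5.8). Taking $U=\mathbb R^2$ and $\lambda=0$ gives (1.3).

Optimality is contained in Theorem 1.1, and it can also be checked directly. Take $D=(0,\ell)\times(0,\pi)$ and $h(z)=\sinh z_1\sin z_2$. The function

$$f(z):=(\ell\coth\ell-z_1\coth z_1)\,h(z)$$

vanishes on $\partial D$ and satisfies $-\frac12\Delta f=h$. Therefore

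$$\sup_{x\in D}\mathbf E_x^h[\tau_D]=\ell\coth\ell-1,$$

while $|D|/\pi=\ell$. The ratio tends to $1$ as $\ell\to\infty$. $\square$

COROLLARY 5.3. *In the setting of Theorem 5.2, if $\int_Dq\,dz<\pi$, then*

$$\mathbf E_x^h\Big[\exp\Big(\int_0^{\tau_D}q(X_s)\,ds\Big)\Big]\le\Big(1-\frac1\pi\int_Dq\,dz\Big)^{-1}.$$

PROOF. We use Khasminskii's argument (see [5]). By the Markov property and (5.9), the $n$th moment of $\int_0^{\tau_D}q(X_s)\,ds$ is at most $n!\,(\pi^{-1}\int_Dq\,dz)^n$. Summing the exponential series gives the result. $\square$

REMARK 5.4. The integral in (1.4) also governs positivity for noncooperative elliptic systems; see [7]. On a bounded smooth planar domain $D$, consider

$$-\Delta u_1=f-\alpha u_2,\qquad-\Delta u_2=f\quad\text{in }D,\qquad u_1=u_2=0\quad\text{on }\partial D,$$

where $f\ge0$ is bounded. Then $u_1=\frac12G_Df-\frac\alpha4G_D^2f$. By Theorem 5.2, $u_1\ge0$ whenever $\alpha\le2\pi/|D|$, regardless of the number of holes of $D$.
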